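\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Linear relations, determinants and initial ideals of $2$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

Fix a field $K$ and variables $t_{ij}$ with $1\le i\le m$ and $1\le j\le n$. Grade $T=K[t_{ij}]$ by $\deg t_{ij}=e_i\in\ZZ^m$. Let $I_2(L)$ be the ideal generated by the $2$-minors of the $m\times n$ matrix with entries
$$L_{ij}=\sum_{k=1}^n a_{ijk}t_{ik},\qquad a_{ijk}\in K.$$
In his study of algebras generated by products of spaces of linear forms, Conca conjectured that all the initial ideals of $I_2(L)$ are generated in degrees $\le(1,\dots,1)$, see \cite[1.1]{C}. His main theorem \cite[5.1]{C} settles the generic case, and its proof identifies the initial ideal:

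\begin{theorem}[Conca]
\label{main}
Let $K$ be infinite and let the $a_{ijk}$ be generic. Then, for every term order $<$, the ideal $\ini_<(I_2(L))$ is generated in degrees $\le (1,\dots,1)$. If the variables are numbered so that $t_{i1}<\dots<t_{in}$ for all $i$, it is generated by the monomials
\begin{equation}
\label{gens}
t_{i_1j_1}\cdots t_{i_kj_k}\quad\text{with}\quad i_1<\dots<i_k\quad\text{and}\quad j_1+\dots+j_k\ge n+k.
\end{equation}
\end{theorem}

The purpose of this note is to prove Theorem \ref{main} by linear algebra.

\subsection*{Earlier proofs}
The proof in \cite{C} uses the Borel-fixedness of multigraded generic initial ideals and a lemma on products of linear spaces, proved by a double induction from the primary decomposition in \cite{CH}. It ends with a comparison of codimensions and degrees and a check of unmixedness. Starting from Theorem \ref{main}, Cartwright and Sturmfels \cite{CS} treated all invertible coefficient matrices. Conca, De Negri and Gorla \cite{CDG2} then proved the whole conjecture.

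The shortest route to Theorem \ref{main} that we know in the literature is their second proof \cite[Sections 4 and 5]{CDG3}. One shows that $I_2(L)$ and the ideal generated by (\ref{gens}) have the same multigraded Hilbert series. One then applies the theory of generic initial ideals and the rigidity theorem of \cite{CDG1}, by which a radical Borel-fixed ideal is the only Borel-fixed ideal with its Hilbert series. The closely related multiview ideals are treated in \cite{AST,Li,CDG4}, and in \cite{DKT} by means of the multidegree criterion of Huang and Larson \cite{HL}.

\subsection*{The present proof}
We decide directly whether a monomial $u$ lies in the initial ideal. In each row that occurs in $u$, count the variables below the largest one dividing $u$. If the total is at least $n$, a determinant has an initial monomial dividing $u$. If it is less than $n$, a relation with initial monomial $u$ would force at most $n$ general linear forms in $n$ variables to be dependent.

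The complete proof occupies Sections \ref{lin} and \ref{gene}. It needs no generic initial ideals, Borel-fixed ideals, Hilbert functions, multiplicities or primary decompositions, and it works under an explicit genericity condition. The only result quoted is that a term order agrees with a weight on any finite set of monomials.

The last two sections are complements. In Section \ref{general} the same lemmas give the whole conjecture, over any field. In Section \ref{asl} we recover the straightening law that was the main application of Theorem \ref{main}. These results are known, and our contribution lies in the proofs.

\section{Linear relations}
\label{lin}

From now on the rows of variables may have different lengths, so that
$$T=K[t_{ij}: 1\le i\le m,\ 1\le j\le d_i].$$
\emph{Row $i$} is the set $\{t_{i1},\dots,t_{id_i}\}$, and \emph{homogeneous} refers to the $\ZZ^m$-grading. Given linear forms $f_{ij}$ in a polynomial ring $R$ over $K$, consider the $K$-algebra map
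$$\phi:T\to R,\qquad \phi(t_{ij})=f_{ij},$$
and let $I_\phi$ be the ideal generated by the homogeneous elements of $\Ker\phi$. Ideals of $2$-minors have this form, by the classical description of the equations of a Segre product:

\begin{lemma}
\label{segre}
Let $L$ be an $m\times n$ matrix with linearly independent entries, where $L_{ij}$ is a linear form in row $i$. Complete the entries to a basis of the linear forms of $T$ by variables $v_1,\dots,v_p$. Define $\phi:T\to K[x_1,\dots,x_{n+p}]$ by $\phi(L_{ij})=x_j$ and $\phi(v_q)=x_{n+q}$. Then $I_\phi=I_2(L)$.
\end{lemma}

\begin{proof}
The minors are homogeneous and lie in $\Ker\phi$. Conversely, take the $L_{ij}$ and the $v_q$ as coordinates. Then $\phi$ sends monomials to monomials, so $I_\phi$ is generated by differences of monomials with the same degree and the same image. Two such monomials differ only by a permutation of the second indices of their factors $L_{ij}$. A transposition of these indices does not change a monomial modulo $I_2(L)$.
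\end{proof}

The next lemma turns linear relations among the $f_{ij}$ into homogeneous relations. Determinants of this kind appear in \cite[Section 3]{CDG4} and, in another form, in \cite{AST,Li}.

\begin{lemma}
\label{det}
Let $A\subseteq\{1,\dots,m\}$ be non-empty. For each $i\in A$ let $\ell_i\in\Ker\phi$ be a linear form involving only the rows in $A$, and write $\ell_i=\sum_{k\in A}\ell_{ik}$ with $\ell_{ik}$ a linear form in row $k$. Then $D=\det(\ell_{ik})_{i,k\in A}$ belongs to $I_\phi$.
\end{lemma}

\begin{proof}
$D$ is homogeneous of degree $\sum_{k\in A}e_k$, and $\phi(D)=0$ because the columns of $(\phi(\ell_{ik}))$ add up to zero.
\end{proof}

To go in the opposite direction we use weights. A \emph{weight} $w$ assigns an integer to each variable and extends additively to monomials. A monomial $u$ \emph{leads} a polynomial $F$ if it occurs in $F$ and all the other monomials of $F$ have strictly smaller weight. Two standard facts will be used.
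\begin{itemize}
\item[(W1)] Given a term order and a finite set of monomials, there is a weight $w$ such that $u<v$ implies $w(u)<w(v)$ on that set \cite[Lemma 3.1.1]{HH}.
\item[(W2)] If $u$ leads a homogeneous $F$, it still does after one adds a constant to all the weights in a row. Indeed, the weights of all the monomials of $F$ change by the same amount.
\end{itemize}

The following is a version of the familiar fact that an ideal of linear forms degenerates, under any weight, to an ideal of linear forms.

\begin{lemma}
\label{lead}
Let $w$ be a weight and suppose that $u$ leads some $F\in\Ker\phi$. Then some variable dividing $u$ leads a linear form in $\Ker\phi$.
\end{lemma}

\begin{proof}
Run through the variables $t$ in order of weakly increasing weight, and select $\phi(t)$ whenever it is not in the span of the earlier images. Then $\phi(T)$ is a polynomial ring on the selected forms. Give a selected form $\phi(t)$ the weight $w(t)$. For $g\in\phi(T)$ let $\delta(g)$ be the largest weight of a monomial of $g$, with $\delta(0)=-\infty$. We have $\delta(gg')=\delta(g)+\delta(g')$, and $\delta(\phi(t))\le w(t)$ for every variable $t$.

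Since $\phi(F)=0$, the element $\phi(u)$ is a linear combination of images of monomials lighter than $u$. Hence $\delta(\phi(u))<w(u)$, and so $\delta(\phi(s))<w(s)$ for some variable $s$ dividing $u$. This says that $\phi(s)=\sum c_t\phi(t)$ with $c_t\in K$ and $w(t)<w(s)$. Take the form $s-\sum c_tt$.
\end{proof}

\section{The generic case}
\label{gene}

Let $R=K[x_1,\dots,x_n]$. We say that the $f_{ij}$ are \emph{in general position} if any $n$ or fewer of them are linearly independent. We prove Theorem \ref{main} in the following form, valid over every field.

\begin{theorem}
\label{genpos}
Suppose that the $f_{ij}$ are in general position, and let $<$ be a term order with $t_{i1}<\dots<t_{id_i}$ for all $i$. Then $\ini_<(I_\phi)$ is generated by the monomials of $T$ of the form (\ref{gens}).
\end{theorem}

\begin{proof}
Let $u\neq1$ be a monomial and $A$ the set of rows occurring in it. For $i\in A$ let $s_i=t_{ij_i}$ be the largest variable of row $i$ that divides $u$. Call the variables $t_{ij}$ with $i\in A$ and $j<j_i$ \emph{low}. Their number is
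$$h(u)=\sum_{i\in A}(j_i-1).$$
The divisor $M=\prod_{i\in A}s_i$ of $u$ has the form (\ref{gens}) exactly when $h(u)\ge n$. So the theorem follows from two assertions.

\smallskip
(a) \emph{If $h(u)\ge n$, then $M\in\ini_<(I_\phi)$.}
The images of the low variables span the linear forms of $R$. Hence for each $i\in A$ the kernel of $\phi$ contains a form
$$\ell_i=s_i-(\text{a linear combination of low variables}).$$
Let $D\in I_\phi$ be the determinant of Lemma \ref{det}. Column $k$ of its matrix involves only $s_k$ and smaller variables, and $s_k$ occurs only on the diagonal, with coefficient $1$. Therefore $\ini_<(D)=M$.

\smallskip
(b) \emph{If $u\in\ini_<(I_\phi)$, then $h(u)\ge n$.}
Write $u=\ini_<(F)$ with $F\in I_\phi$ homogeneous. Only the rows in $A$ occur in $F$, so we may discard the others. By (W1), choose a weight $w$ that agrees with $<$ on the variables and on the monomials of $F$. By (W2), we may shift each row so that $w(s_i)=0$, and $u$ still leads $F$. Now the variables dividing $u$ have weight $\le0$, and the variables of negative weight are the low ones.

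By Lemma \ref{lead}, some variable $s$ dividing $u$ leads a linear form in $\Ker\phi$. All the other variables of this form have negative weight. It is thus a linear dependence among at most $h(u)+1$ of the $f_{ij}$, and general position gives $h(u)+1>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We require that the $m$ matrices $(a_{ijk})_{j,k}$ be invertible, and that all the $n$-minors of the $mn\times n$ matrix obtained by stacking their inverses be non-zero. This is a non-empty Zariski open condition. It does not involve the term order and is preserved by renumbering the variables within a row.

Define the $f_{ik}$ by $x_j=\sum_k a_{ijk}f_{ik}$. Their coefficient vectors are the rows of the stacked matrix, so they are in general position. Since $\phi(L_{ij})=x_j$, Lemma \ref{segre} with $p=0$ gives $I_2(L)=I_\phi$. Now apply Theorem \ref{genpos}.
\end{proof}

\begin{example}
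Let $m=n=2$, $f_{11}=x_1$, $f_{21}=x_2$, $f_{12}=ax_1+bx_2$ and $f_{22}=cx_1+ex_2$. For $M=t_{12}t_{22}$ the low variables are $t_{11}$ and $t_{21}$, and
$$D=\det\begin{pmatrix} t_{12}-at_{11} & -bt_{21}\\ -ct_{11} & t_{22}-et_{21}\end{pmatrix}.$$
\end{example}

\begin{remark}
Choose one determinant $D_M$ as in (a) for each monomial $M$ in (\ref{gens}). The other monomials of $D_M$ come from $M$ by decreasing second indices. So the $D_M$ form a Gr\"obner basis for all the orders of Theorem \ref{genpos} at once. Reducing each $D_M$ by the $D_{M'}$ of the same degree with $M'<M$ gives the polynomials $f_M$ of \cite[5.3]{C}.
\end{remark}

\section{The general case}
\label{general}

We now drop every genericity assumption. The resulting statements are due to Cartwright and Sturmfels \cite{CS} and to Conca, De Negri and Gorla \cite{CDG2,CDG4}. Part (2) is \cite[Conjecture 1.1]{C}.

\begin{theorem}
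\label{all}
Over any field and for any term order, the initial ideals of the following ideals are generated in degrees $\le(1,\dots,1)$:
\begin{itemize}
\item[(1)] $I_\phi$, for arbitrary linear forms $f_{ij}$;
\item[(2)] $I_2(L)$, for arbitrary coefficients $a_{ijk}$.
\end{itemize}
\end{theorem}

In Section \ref{gene} we could write down the right shift of the weights. Here we find it by lowering one row at a time. The procedure is in the spirit of value iteration for mean payoff games, whose connection with tropical linear dependence is developed in \cite{AGG}. No result of that theory is needed.

\begin{lemma}
\label{lower}
Let $w$ be a weight and suppose that $u$ leads a homogeneous $F\in I_\phi$. Then some determinant $D$ as in Lemma \ref{det} is led by a divisor of $u$.
\end{lemma}

\begin{proof}
Set $w_0=w$. At step $r=0,1,2,\dots$, use Lemma \ref{lead} to choose a linear form in $\Ker\phi$ that is led, with respect to $w_r$, by a variable dividing $u$. Lower all the weights in the row of that variable by $1$, and call the result $w_{r+1}$. By (W2) the monomial $u$ keeps leading $F$, so this goes on forever.

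Let $A$ be the set of rows that are lowered infinitely often. From some step $r_0$ on, every variable in these rows is lighter than every variable in the other rows. Choose $N$ so that each row $i\in A$ is lowered at one of the steps $r_0,\dots,N-1$, and let $r(i)$ be the last such step. Let $\ell_i$ be the form chosen at step $r(i)$ and $s_i$ its leading variable, which lies in row $i$. Since $r(i)\ge r_0$, the form $\ell_i$ involves only the rows in $A$. Let $D=\det(\ell_{ik})$.

From $w_{r(i)}$ to $w_N$ the weight of $s_i$ drops by exactly $1$. So each variable $t\ne s_i$ of $\ell_i$ satisfies
\begin{equation}
\label{ineq}
w_N(t)\le w_{r(i)}(t)\le w_{r(i)}(s_i)-1=w_N(s_i),
\end{equation}
and the first inequality is strict if $t$ lies in a row $k$ with $r(k)\ge r(i)$.

Now expand $D$ and use the weight $w_N$. By (\ref{ineq}) with $k=i$, the monomial $M=\prod_{i\in A}s_i$ leads the diagonal term $\prod_i\ell_{ii}$. The $r(i)$ are distinct, so every other permutation $\sigma$ of $A$ has $r(\sigma(i))>r(i)$ for some $i$. By (\ref{ineq}), all the monomials of $\prod_i\ell_{i\sigma(i)}$ are then lighter than $M$. Thus $M$ leads $D$ with respect to $w_N$, and by (W2) also with respect to $w$. Finally $M$ divides $u$, because the $s_i$ are distinct variables dividing $u$.
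\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $F\ne0$ be a homogeneous element of the ideal, of total degree $e$, and let $u=\ini_<(F)$. By (W1), choose a weight $w$ that agrees with $<$ on the monomials of total degree at most $e$.

(1) The determinant of Lemma \ref{lower} has total degree at most $e$. Hence its initial monomial is the divisor of $u$ that leads it, and this has degree $\le(1,\dots,1)$.

(2) As in \cite{CDG2}, we view $L$ as a linear section of a matrix with independent entries. Add new variables $z_{i1},\dots,z_{in}$ to row $i$ and set $L'=(L_{ij}+z_{ij})$. By Lemma \ref{segre}, the ideal $I_2(L')$ has the form $I_\phi$. Setting $z=0$ maps it onto $I_2(L)$, so $F$ lifts to a homogeneous $F'\in I_2(L')$. Give the $z_{ij}$ weights so negative that $u$ leads $F'$. Lemma \ref{lower} yields a determinant $D\in I_2(L')$ led by a divisor $M$ of $u$, and $\deg M\le(1,\dots,1)$. No $z_{ij}$ divides $M$, so $D|_{z=0}$ is an element of $I_2(L)$ with initial monomial $M$.
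\end{proof}

\section{The algebras $A(V)$}
\label{asl}

Let $V_1,\dots,V_m$ be non-zero spaces of linear forms of $R=K[x_1,\dots,x_n]$, and let $f_{i1},\dots,f_{id_i}$ be a basis of $V_i$. Following \cite{C}, write $A(V)=K[V_1\cdots V_m]$. Order $H(d)=\prod_i\{1,\dots,d_i\}$ componentwise, and put
$$\rk\alpha=\sum_i(\alpha_i-1),\qquad H_n(d)=\{\alpha\in H(d):\rk\alpha<n\}.$$
For $\alpha\in H(d)$ set $t_\alpha=\prod_i t_{i\alpha_i}$ and $f_\alpha=\phi(t_\alpha)$. Theorem \ref{genpos} gives the straightening law of \cite[5.7]{C}:

\begin{corollary}
If the $f_{ij}$ are in general position, then $A(V)$ is an algebra with straightening law on $H_n(d)$. That is:
\begin{itemize}
\item[(1)] the products $f_{\alpha^1}\cdots f_{\alpha^a}$ with $a\ge0$ and $\alpha^1\le\dots\le\alpha^a$ in $H_n(d)$ form a $K$-basis of $A(V)$;
\item[(2)] for incomparable $\alpha,\beta\in H_n(d)$, the product $f_\alpha f_\beta$ is a linear combination of products $f_\gamma f_\eta$ with $\gamma\le\eta$ in $H_n(d)$, $\gamma<\alpha$ and $\gamma<\beta$.
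\end{itemize}
\end{corollary}

\begin{proof}
(1) For $a\geq 1$, the map $\phi$ identifies $(T/I_\phi)_{(a,\dots,a)}$ with $(V_1\cdots V_m)^a$. Sorting the factors in each row, we write a monomial $u$ of degree $(a,\dots,a)$ uniquely as $t_{\alpha^1}\cdots t_{\alpha^a}$ with $\alpha^1\le\dots\le\alpha^a$ in $H(d)$. Then $h(u)=\rk\alpha^a$. By Theorem \ref{genpos}, $u$ lies outside $\ini_<(I_\phi)$ exactly when the chain lies in $H_n(d)$. The monomials outside the initial ideal form a basis of $T/I_\phi$.

(2) For arbitrary $\alpha,\beta\in H_n(d)$ put $\mu=\alpha\wedge\beta$. We show by induction on $\rk\mu$ that $f_\alpha f_\beta$ is a linear combination of products $f_\gamma f_\eta$ with $\gamma\le\eta$ in $H_n(d)$ and $\gamma\le\mu$. We have $f_\alpha f_\beta=f_\mu f_{\alpha\vee\beta}$, and by (1) the second factor is a linear combination of the $f_\eta$ with $\eta\in H_n(d)$. If $\mu\le\eta$, then $f_\mu f_\eta$ has the required form. Otherwise $\mu\wedge\eta<\mu$, and induction applies to $f_\mu f_\eta$. When $\alpha$ and $\beta$ are incomparable, $\mu$ is strictly below both.
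\end{proof}

\begin{remark}
For arbitrary $V_i$, Theorem \ref{all}(1) is the hypothesis under which \cite[4.1]{C} shows $A(V)$ to be Koszul. This includes the base rings of transversal polymatroids. We have nothing to add to that deduction, nor to the arguments of \cite{C} for normality and the Cohen--Macaulay property.
\end{remark}

\end{document}
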